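\documentclass[reqno,a4paper]{amsart}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\renewcommand{\paragraph}{\subsubsection*}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ib}{\bar{\imath}}
\newcommand{\leg}[2]{\bigl(\frac{#1}{#2}\bigr)}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\coNP}{\ensuremath{\mathsf{coNP}}}
\newcommand{\coRP}{\ensuremath{\mathsf{coRP}}}
\newcommand{\BPP}{\ensuremath{\mathsf{BPP}}}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{Identity Testing for Complex Radical Expressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

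\begin{abstract}
The \emph{Complex Radical Identity Testing} problem (CRIT) asks whether a polynomial, given by an algebraic circuit, vanishes at the point $(e^{2\pi i/n},\sqrt[d_1]{a_1},\ldots,\sqrt[d_k]{a_k})$, where $n$, the $a_j$ and the $d_j$ are arbitrary positive integers in binary. Balaji, Nosan, Shirmohammadi and Worrell placed the case $n=1$ in {\coNP} under the Generalised Riemann Hypothesis (GRH), and showed that their method fails once roots of unity are allowed. We prove, without GRH, that the whole problem lies in $\BPP\cap\coNP$. It lies in {\coRP} if the primes dividing both $n$ and $a_1\cdots a_k$ are known, for instance if the radicands are prime.

The obstacle is that Gauss sums of exponential length tie square roots to roots of unity, and a reduction to a finite field must respect all their signs. We show that the Weil pairing on a supersingular elliptic curve produces a root of unity for which all these signs are known in advance. The {\coNP} bound uses only classical number theory. The randomised bounds also use the recent zero-free regions for $L$-functions.
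\end{abstract}

\maketitle

\section{Introduction}

An algebraic circuit can describe a number with exponentially many digits, so one cannot afford to evaluate it in order to decide whether it is zero. For circuits over the integers this question is known as Arithmetic Circuit Identity Testing (ACIT). It is solved in {\coRP} by computing modulo a random prime~\cite{schonhage}, and it is equivalent to polynomial identity testing~\cite{abkm}.

Two extensions to number fields of exponential degree have been studied. In \emph{Cyclotomic Identity Testing} (CIT) the circuit is evaluated at $\zeta_n=e^{2\pi i/n}$. Balaji, Perifel, Shirmohammadi and Worrell~\cite{cit} proved that CIT is in {\coNP}, and in {\BPP} under GRH. In \emph{Radical Identity Testing} (RIT) it is evaluated at real radicals $\sqrt[d_j]{a_j}$. The main theorem of Balaji, Nosan, Shirmohammadi and Worrell~\cite{rit} is that RIT is in {\coNP} under GRH. For square roots of odd primes they obtained {\coRP} under GRH, and {\coNP} unconditionally.

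Neither problem covers the complex roots of $x^d-a$, or an expression in which both $\sqrt5$ and $\cos(2\pi/5)$ occur. For these one needs radicals and roots of unity in the same circuit. We call this common generalisation \emph{Complex Radical Identity Testing} (CRIT). It is raised in~\cite[Section~3.1]{rit}, with an example showing why the method there does not extend. In both earlier algorithms, each input may be replaced by \emph{any} root of its minimal polynomial in a finite field. With mixed inputs this is unsound, because of Gauss's formula~\cite{berndt-evans}: for odd $m\geq1$,
\begin{equation}\label{eq:gauss}
 \sum_{t=0}^{m-1}\zeta_m^{t^2}=
 \begin{cases}\sqrt m&\text{if } m\equiv1\pmod 4,\\ i\sqrt m&\text{if } m\equiv3\pmod 4.\end{cases}
\end{equation}
Once images of $i$ and $\zeta_m$ are chosen, only one square root of $m$ is a correct image of $\sqrt m$. When $m$ is written in binary the sum has exponentially many terms, and we know no efficient way of evaluating it at a given element of a finite field. An instance may involve many such signs. Guessing them does not help unless the guess can be checked.

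In this paper we prove that CRIT is in $\BPP\cap\coNP$ (Theorem~\ref{th:main}). This strengthens the main theorem of~\cite{rit} in three ways: the inputs are arbitrary complex radicals, GRH is not assumed, and there is a randomised polynomial-time algorithm. To our knowledge, CRIT was not known to lie in the polynomial hierarchy, even under GRH.

The idea is to construct a root of unity whose Gauss sums need not be evaluated. We take a prime $p\equiv-1\pmod{8m}$ and an $\FF_p$-rational point $P$ of order $m$ on the curve $y^2=x^3-x$. We then pair $P$ with its image under an automorphism of order four. At the resulting root of unity, every square root prescribed by~\eqref{eq:gauss} turns out to be the one that is itself a square modulo~$p$.

Our general algorithm has two-sided error, because we cannot be certain of the order of $P$ without factoring $m$. We obtain one-sided error whenever the primes common to $n$ and the radicands are known (Theorem~\ref{th:corp}). This covers all instances with prime radicands, as well as RIT and CIT. We do not know whether all of CRIT is in {\coRP}.

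\paragraph{\bf Related Work}
Chen and Kao~\cite{chen-kao} and Bl\"omer~\cite{blomer} test radical expressions by approximating a random conjugate. This is efficient only for circuits of polynomially bounded degree. For general circuits, CRIT reduces to the existential theory of the reals, since each input is specified by a binomial equation and a rational isolating box. That theory is in {\PSPACE}~\cite{canny}, and a recent preprint~\cite{meiburg} places it in the counting hierarchy. We keep the framework of~\cite{cit,rit}, which is to reduce modulo a prime and control the error by a norm bound. From~\cite{rit} we also take the use of quadratic reciprocity to turn the radicands into residues, and from~\cite{cit} the way of sampling a probable generator of a cyclic group.

\paragraph{\bf Pairings and reciprocity.}
Pairing a point with its image under an endomorphism is the distortion-map technique of Verheul~\cite{verheul}. The value is determined by the subgroup that the point generates, up to a square in the exponent. Castryck, Houben, Vercauteren and Wesolowski~\cite{chvw}, following~\cite{csv}, used invariants of this kind to evaluate genus characters in class group actions. Our Lemma~\ref{lem:quartic} is a variant of the product argument in Eisenstein's proof of quartic reciprocity by division of the lemniscate; see~\cite[Chapter~8]{lemmermeyer}. We have not found Proposition~\ref{prop:hom}, which combines these ideas, in the literature.

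\paragraph{\bf Zero-free regions.}
Two results from preprints of 2026 take the place of GRH in our randomised algorithms. The {\BPP} bound uses the nonexistence of Landau--Siegel zeros~\cite{openai-siegel,guo}. The {\coRP} bound also uses a zero-free half-plane for Hecke $L$-functions over $\QQ(\sqrt{-3})$~\cite{openai-qrh,liu}. Each is stated where it is applied, and the {\coNP} bound needs neither. Baldwin and Sivek~\cite{baldwin-sivek} discuss the removal of GRH from {\coNP} bounds in topology by such results. These analytic advances do not address the sign problem, which is present under GRH too.

\section{Background and Overview}\label{sec:overview}

We first define the problem and collect the facts about elliptic curves that we need. We then describe the algorithm and state the results.

\paragraph{Algebraic Circuits.}
A circuit is a directed acyclic graph with one output. Its leaves carry variables or the constant $-1$, and its other gates compute products or integer-weighted sums. It represents a polynomial with integer coefficients. All integers are written in binary.

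\subsection{Complex Radical Identity Testing}
An instance of CRIT consists of a circuit representing $f\in\ZZ[x_0,\ldots,x_k]$ and positive integers $n$, $a_1,\ldots,a_k$, $d_1,\ldots,d_k$. Write $\alpha_j=\sqrt[d_j]{a_j}$ for the positive real root. The question is whether
\[ \alpha:=f(\zeta_n,\alpha_1,\ldots,\alpha_k)=0. \]
The \emph{size} $s$ of the instance is its total bit-length. RIT is the case $n=1$ and CIT is the case $k=0$.

Several roots of unity can be written as powers of one, by repeated squaring. Division by non-zero values is simulated by carrying numerators and denominators. Hence CRIT captures circuits whose inputs are rational powers of rational numbers, on any specified branches, together with $\cos\pi\rho$ and $\sin\pi\rho$ for rational numbers~$\rho$.

Replacing $n$ by $8n$ and $x_0$ by $x_0^8$, \emph{we assume throughout that $8\mid n$}. We put
\[ N=\lcm(n,a_1,\ldots,a_k,d_1,\ldots,d_k)\leq 2^s. \]

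\paragraph{The Factored-CRIT problem.}
In this variant the input also lists the prime divisors of $\gcd(n,a_1\cdots a_k)$. The list can be verified in polynomial time~\cite{aks}. It can be computed in polynomial time if the radicands are prime, if they are coprime to $n$, or if $n$ or the radicands are given in unary.

\subsection{An Elliptic Curve and its Weil Pairing}\label{sec:curve}
Let $E$ be the curve $y^2=x^3-x$, with neutral element $O$. Over an algebraically closed field whose characteristic does not divide $2m$, write $E[m]$ for its $m$-torsion. For $P\in E[m]\setminus\{O\}$, let $f_P$ be the function with divisor $m(P)-m(O)$ and leading coefficient $1$ with respect to a fixed uniformiser at $O$. The \emph{Weil pairing} is given by
\begin{equation}\label{eq:weil}
 e_m(P,Q)=(-1)^m f_P(Q)/f_Q(P)
\end{equation}
when $O,P,Q$ are distinct, and equals $1$ otherwise~\cite{miller}. It takes values in the $m$-th roots of unity, and is bilinear, alternating, non-degenerate and Galois-equivariant~\cite[III.8]{silverman}.

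Over $\CC$, the automorphism $\iota(x,y)=(-x,iy)$ makes $E$ a $\ZZ[i]$-module, with $i$ acting as $\iota$. The next lemma is standard. Since conventions for $e_m$ differ by an inversion, and the difference matters here, we verify it in Appendix~\ref{app:weil}.

\begin{lemma}\label{lem:complex}
Over $\CC$, the $\ZZ[i]/(m)$-module $E[m]$ is free of rank one. It has a generator $P_m$, fixed by complex conjugation, such that
$e_m(zP_m,\iota(zP_m))=\zeta_m^{z\bar z}$ for all $z\in\ZZ[i]$.
\end{lemma}

Let $\overline\ZZ\subset\CC$ be the ring of all algebraic integers. A \emph{reduction map} at $p$ is a ring homomorphism $\varphi\colon\overline\ZZ\to\overline\FF_p$. It is injective on roots of unity of order prime to $p$. It has a \emph{Frobenius element} $F\in\Gal(\overline\QQ/\QQ)$, which satisfies $\varphi(Fx)=\varphi(x)^p$ for all $x\in\overline\ZZ$.

The curve $E$ has good reduction at odd primes. So if $p\nmid 2m$, then $\varphi$ induces an isomorphism from the $m$-torsion over $\CC$ to the $m$-torsion over $\overline\FF_p$, compatible with $e_m$; see~\cite[VII.3]{silverman} and~\cite[Section~2.8]{katz-mazur}. Under this isomorphism $F$ becomes $(x,y)\mapsto(x^p,y^p)$, and $\iota$ becomes $(x,y)\mapsto(-x,\varphi(i)y)$.

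Finally, let $p\equiv3\pmod4$. As $x^3-x$ is an odd function and $-1$ is a non-residue, $E(\FF_p)$ has $p+1$ elements. Its odd part is cyclic. Indeed, if $E[q]\subseteq E(\FF_p)$ for a prime $q\mid p+1$, then the Weil pairing gives $q\mid p-1$, so $q=2$.

\subsection{Symbolic Algorithm}\label{sec:symbolic}
Call a prime $p$ \emph{good} if $p\equiv-1\pmod N$. For such a prime, $\FF_{p^2}$ contains the $N$-th roots of unity. We let $\FF_p$ and $\FF_{p^2}$ play the parts of the real and complex numbers. The part of the positive reals is played by the group $S$ of squares in $\FF_p^*$. Note that $-1\notin S$.

\begin{lemma}\label{lem:good}
If $p$ is good, then every prime divisor of $N$ lies in $S$, and the order of $S$ is coprime to $N$.
\end{lemma}
\begin{proof}
We have $2\in S$ because $p\equiv7\pmod 8$. For an odd prime $q\mid N$, quadratic reciprocity gives $\leg qp=\leg{-1}q\leg pq=\leg{-1}q^2=1$. Moreover $|S|=(p-1)/2\equiv-1\pmod{N/2}$, and $N/2$ has the same prime divisors as $N$.
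\end{proof}

Thus $a_j$ has exactly one $d_j$-th root in $S$, namely
\begin{equation}\label{eq:roots}
 \overline\alpha_j=a_j^{v_j}\bmod p,\qquad\text{where } v_jd_j\equiv1\pmod{(p-1)/2},\quad v_j>0.
\end{equation}
It remains to choose a matching image of $\zeta_n$. A \emph{splitting} of $n$ is a factorisation $n=2^\nu mr$, with $m$ and $r$ odd, such that $r$ is coprime to $ma_1\cdots a_k$. One can always take $r=1$, and other splittings are needed only in Section~\ref{sec:corp}. Given a splitting, call a triple $(\xi,P,\eta)$ \emph{admissible} if
\begin{enumerate}
\item[(A1)] $\xi\in\FF_{p^2}^*$ has order $2^\nu$, and $\xi_8+\xi_8^{-1}\in S$, where $\xi_8=\xi^{2^{\nu-3}}$;
\item[(A2)] $P\in E(\FF_p)$ has order $m$;
\item[(A3)] $\eta\in\FF_{p^2}^*$ has order $r$.
\end{enumerate}
Put $\ib=\xi_8^2$, and write $\iota(x,y)=(-x,\ib y)$ in characteristic $p$. Choose integers $b_1,b_2,b_3$ with $1/n=b_1/2^\nu+b_2/m+b_3/r$ by Euclid's algorithm, and set
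\begin{equation}\label{eq:omega}
 \omega=\omega(\xi,P,\eta)=\xi^{b_1}\,e_m(P,\iota P)^{b_2}\,\eta^{b_3}.
\end{equation}

\begin{figure}[t]
\centering
\begin{tabular}{p{0.11\textwidth}p{0.77\textwidth}}
\hline
\multicolumn{2}{c}{\textbf{Complex Radical Identity Testing}}\\
\hline
\textbf{Input:}&An instance of size $s$, with $n=2^\nu m$, $\nu\geq3$ and $m$ odd.\\
\textbf{Output:}&Whether $f(\zeta_n,\sqrt[d_1]{a_1},\ldots,\sqrt[d_k]{a_k})=0$.\\
\textbf{Step 1:}&Pick a uniformly random good prime $p\leq X$, with $X$ as in~\eqref{eq:X}. Compute $\overline\alpha_1,\ldots,\overline\alpha_k$ by~\eqref{eq:roots}.\\
\textbf{Step 2:}&Find $\xi\in\FF_{p^2}$ satisfying (A1).\\
\textbf{Step 3:}&Pick $P\in E(\FF_p)$ uniformly subject to $mP=O$, and to $(m/q)P\neq O$ for all primes $q\leq20s$ dividing $m$.\\
\textbf{Step 4:}&Compute $\omega=\omega(\xi,P,1)$ by~\eqref{eq:omega}. Answer `Zero' if $f(\omega,\overline\alpha_1,\ldots,\overline\alpha_k)=0$ in $\FF_{p^2}$, and `Non-zero' if not.\\
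\hline
\end{tabular}
\caption{A randomised polynomial-time algorithm for CRIT.}\label{fig:main}
\end{figure}

\bigskip
\noindent{\bf Placing CRIT in $\BPP\cap\coNP$:}
The algorithm is shown in Figure~\ref{fig:main}. The heart of its analysis is Proposition~\ref{prop:hom}: for \emph{every} good prime and \emph{every} admissible triple, the assignment $\zeta_n\mapsto\omega$, $\alpha_j\mapsto\overline\alpha_j$ extends to a ring homomorphism. A non-zero $\alpha$ survives this homomorphism unless $p$ divides its norm. Since good primes are defined by a single congruence, they are easy to sample, and the Chebotarev density theorem is not needed.

\begin{theorem}\label{th:main}
The CRIT problem is in $\BPP\cap\coNP$.
\end{theorem}

\medskip
\noindent{\bf Placing Factored-CRIT in \coRP:}
When the common primes are known, we can choose a splitting in which the factorisation of $m$ is known. Then (A2) can be checked. We cannot check (A3). Instead we construct a short list of candidates for $\eta$, of which at least one has order $r$ with certainty, and all have order $r$ with high probability.

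\begin{theorem}\label{th:corp}
The Factored-CRIT problem is in {\coRP}. In particular, so is CRIT restricted to instances whose radicands are all prime, or all coprime to $n$.
\end{theorem}

\section{The CRIT algorithm}\label{sec:main}

Throughout this section we fix an instance of size $s$, with the notation of Section~\ref{sec:overview}.

\subsection{Proof of correctness}

We begin with a classical consequence of Kummer theory. It says that square roots account for all the interaction between real radicals and roots of unity. If $q$ is a prime dividing $N$, then $\sqrt q\in\ZZ[\zeta_N]$, by~\eqref{eq:gauss} and the identity $\sqrt2=\zeta_8+\zeta_8^{-1}$.

\begin{lemma}\label{lem:kummer}
Let $q_1,\ldots,q_\ell$ be distinct primes dividing $N$, and let $\beta_l=\sqrt[N]{q_l}$. Then $y_l\mapsto\beta_l$ defines an isomorphism
\[ \ZZ[\zeta_N][y_1,\ldots,y_\ell]\big/\bigl(y_l^{N/2}-\sqrt{q_l}:1\leq l\leq\ell\bigr)\;\cong\;\ZZ[\zeta_N,\beta_1,\ldots,\beta_\ell]. \]
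\end{lemma}
\begin{proof}
Put $K=\QQ(\zeta_N)$. The map is onto, and its domain is free of rank $(N/2)^\ell$ over $\ZZ[\zeta_N]$. So it suffices to show that $K(\beta_1,\ldots,\beta_\ell)$ has degree $(N/2)^\ell$ over $K$. By Kummer theory~\cite[VI, \S8]{lang}, this degree is the order of the subgroup of $K^*/(K^*)^{N/2}$ generated by the $\sqrt{q_l}$.

Suppose that $\prod_l\sqrt{q_l}^{\,c_l}$ is an $(N/2)$-th power in $K$, where $0\leq c_l<N/2$. Then the real number $\beta=\prod_l\beta_l^{c_l}$ lies in $K$. As $K/\QQ$ is abelian, $\QQ(\beta)$ is normal, so all conjugates of $\beta$ are real. Since $\beta^N\in\QQ$, they all equal $\pm\beta$. Hence $\beta^2=\prod_lq_l^{2c_l/N}$ is rational, which forces every $c_l$ to be $0$.
\end{proof}

Whether a square root of $q$ lies in $S$ depends on how Frobenius acts on a \emph{fourth} root of $q$. Our next step is to read this action from the torsion of $E$.

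For an odd prime $q$, let
\[ U_q=\{\lambda\in\ZZ[i]/(q):\lambda\bar\lambda=1\}. \]
The ring $\ZZ[i]/(q)$ is $\FF_q\times\FF_q$ if $q\equiv1\pmod4$, and $\FF_{q^2}$ otherwise. In both cases it has no non-zero nilpotents, and $U_q$ is a cyclic group of order $q-\leg{-1}q$ containing~$i$.

\begin{lemma}\label{lem:quartic}
Let $q$ be an odd prime. Suppose that $\tau\in\Gal(\overline\QQ/\QQ(\zeta_8))$ acts on $E[q]$ as multiplication by $\lambda\in U_q$. Then $\tau(\sqrt[4]q)=\sqrt[4]q$ if $\lambda$ is a square in $U_q$, and $\tau(\sqrt[4]q)=-\sqrt[4]q$ otherwise.
\end{lemma}
\begin{proof}
Let $V=E[q]\setminus\{O\}$. The group $U_q$ acts freely on $V$. Indeed, if $\mu\in U_q$ has a fixed point, then $\mu-1$ is not a unit. So $0=(\mu-1)(\bar\mu-1)=-\bar\mu(\mu-1)^2$, and $\mu=1$.

Consider the function $g=(x^2+1)/(2y)$ on $E$. The duplication formula and the definition of $\iota$ give
\[ g(R)^2=x(2R),\qquad g(\pm\iota R)=\mp i\,g(R). \]
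In particular $g$ is finite and non-zero on $V$. Let $\mathcal R$ be a set of representatives for the orbits of $\langle\iota\rangle$ on $V$, and put $T=\prod_{R\in\mathcal R}g(R)$.

We first compute $T^4$. As $R$ runs through $\mathcal R$, the points $2R$ and $2\iota R$ represent each pair $\{Q,-Q\}\subseteq V$ once. Their $x$-coordinates are therefore the roots of the division polynomial $\psi_q\in\ZZ[x]$, whose leading coefficient is $q$~\cite[Exercise~3.7]{silverman}. Hence
\[ T^4=\prod_{R\in\mathcal R}x(2R)^2=\pm\prod_{R\in\mathcal R}x(2R)\,x(2\iota R)=\pm\psi_q(0)/q. \]
At the point $(0,0)$ the division polynomials of even index vanish, while $\psi_1=1$ and $\psi_3=3x^4-6x^2-1$ take the values $\pm1$. The recurrence
$\psi_{2t+1}=\psi_{t+2}\psi_t^3-\psi_{t-1}\psi_{t+1}^3$
then shows that all those of odd index take the values $\pm1$. So $T^4=\pm1/q$. It follows that $T\sqrt[4]q$ is an eighth root of unity, and is fixed by $\tau$.

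We now compute $\tau(T)/T$. For $\mu\in U_q$ put
\[ \theta(\mu)=\prod_{R\in\mathcal R}\frac{g(\mu R)}{g(R)}. \]
Each factor is unchanged when $R$ is replaced by $\iota R$, so $\theta$ does not depend on $\mathcal R$. As $\mu\mathcal R$ is again a set of representatives, $\theta$ is a homomorphism. Since $g$ is defined over $\QQ$, we have $\tau(T)/T=\theta(\lambda)$.

It remains to show that $\theta(\gamma)=-1$ for a generator $\gamma$ of $U_q$. Write $|U_q|=4h$, so that $\gamma^h=\pm i$. Form $\mathcal R$ by taking the points $R,\gamma R,\ldots,\gamma^{h-1}R$ for one point $R$ in each $U_q$-orbit. The contribution of each orbit to $\theta(\gamma)$ telescopes to $g(\gamma^hR)/g(R)=\mp i$, with the same sign for all orbits. The number of orbits is
\[ (q^2-1)/|U_q|=q+\leg{-1}q\equiv2\pmod4. \]
Therefore $\theta(\gamma)=-1$.
\end{proof}

We can now identify the value of the pairing, up to a square in the exponent.

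\begin{lemma}\label{lem:sign}
Let $p$ be good, let $m$ be an odd divisor of $N$, and let $P\in E(\FF_p)$ have order $m$. Let $\varphi$ be a reduction map at $p$, and define $\iota$ in characteristic $p$ using $\ib=\varphi(i)$. Then $e_m(P,\iota P)=\varphi(\zeta_m)^u$ for an integer $u$ coprime to $m$ such that
\[ \Bigl(\frac uq\Bigr)=\Bigl(\frac{\varphi(\sqrt q)}p\Bigr)\qquad\text{for every prime }q\mid m. \]
\end{lemma}
\begin{proof}
The right-hand side makes sense, since $\varphi(\sqrt q)\in\FF_p^*$ by Lemma~\ref{lem:good}. The point $P$ is the reduction of $zP_m$ for some $z\in\ZZ[i]$. By Lemma~\ref{lem:complex}, $e_m(P,\iota P)=\varphi(\zeta_m)^u$ with $u=z\bar z$.

Let $F$ be a Frobenius element for $\varphi$, let $c$ be complex conjugation, and put $\tau=F\circ c$. Both $F$ and $c$ invert $\zeta_N$, because $p\equiv-1\pmod N$. So $\tau$ fixes $\zeta_N$. In particular it commutes with $\iota$, and hence acts on $E[m]$ as multiplication by some $\lambda\in\ZZ[i]/(m)$. Galois equivariance gives
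\[ \zeta_m=\tau(\zeta_m)=e_m(\lambda P_m,\iota(\lambda P_m))=\zeta_m^{\lambda\bar\lambda}, \]
so $\lambda\bar\lambda=1$. As $P$ is defined over $\FF_p$ and reduction is injective on $E[m]$, the automorphism $F$ fixes $zP_m$. Also $c(\bar zP_m)=zP_m$. Thus $\tau(\bar zP_m)=zP_m$, that is,
\begin{equation}\label{eq:lambda}
 \lambda\bar z\equiv z\pmod m .
\end{equation}

Fix a prime $q\mid m$ and work in $\ZZ[i]/(q)$. We have $z\neq0$ because $P$ has order $m$. By~\eqref{eq:lambda}, $\lambda u=z^2\neq0$. Hence $q\nmid u$, the element $z$ is a unit, and $\lambda=z/\bar z$.

We claim that $\lambda$ is a square in $U_q$ exactly when $u$ is a square in $\FF_q^*$. If $u=b^2$ with $b\in\FF_q^*$, then $z/b\in U_q$ and $\lambda=(z/b)^2$. Conversely, suppose that $\lambda=\mu^2=\mu/\bar\mu$ with $\mu\in U_q$. Then $z/\mu$ equals its conjugate, so it lies in $\FF_q^*$, and $u=(z/\mu)^2$.

Since $c$ fixes $\sqrt[4]q$, the claim and Lemma~\ref{lem:quartic} give $F(\sqrt[4]q)=\tau(\sqrt[4]q)=\leg uq\sqrt[4]q$. Applying $\varphi$, we obtain
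\[ \Bigl(\frac uq\Bigr)=\varphi(\sqrt[4]q)^{p-1}=\varphi(\sqrt q)^{(p-1)/2} \]
in $\FF_p$. Euler's criterion completes the proof.
\end{proof}

The next proposition takes over the role that joint transitivity plays in~\cite{rit}. The prime factorisations in its proof are never computed by the algorithm.

\begin{proposition}\label{prop:hom}
Let $p$ be good and let $(\xi,P,\eta)$ be admissible for a splitting $n=2^\nu mr$. Define $\overline\alpha_j$ and $\omega$ by~\eqref{eq:roots} and~\eqref{eq:omega}. Then there is a ring homomorphism
\[ \Phi\colon\ZZ[\zeta_n,\alpha_1,\ldots,\alpha_k]\to\FF_{p^2} \]
with $\Phi(\zeta_n)=\omega$ and $\Phi(\alpha_j)=\overline\alpha_j$ for all $j$.
\end{proposition}
\begin{proof}
Composing any reduction map at $p$ with a suitable automorphism of $\overline\QQ$, we obtain a reduction map $\varphi$ with $\varphi(\zeta_{2^\nu})=\xi$. Then $\varphi(i)=\ib$, and $\varphi(\sqrt2)\in S$ by (A1). Let $u$ be as in Lemma~\ref{lem:sign}. By (A3), $\eta=\varphi(\zeta_r)^{u'}$ for some $u'$ coprime to~$r$.

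Let $q_1,\ldots,q_\ell$ be the primes dividing $a_1\cdots a_k$. None of them divides $r$. By the Chinese remainder theorem there is an integer $t$, coprime to $N$, with
\[ t\equiv1\pmod{2^\nu},\qquad t\equiv u\pmod m,\qquad t\equiv u'\pmod r, \]
and such that
\begin{equation}\label{eq:t}
 \Bigl(\frac t{q_l}\Bigr)=\Bigl(\frac{\varphi(\sqrt{q_l})}p\Bigr)
\end{equation}
for all odd $q_l$ not dividing $m$. By Lemma~\ref{lem:sign}, equation~\eqref{eq:t} also holds for the $q_l$ that divide $m$.

Let $\tau_t$ be the automorphism $\zeta_N\mapsto\zeta_N^t$ of $\ZZ[\zeta_N]$, and define $\Phi=\varphi\circ\tau_t$ on this ring. Its values lie in $\FF_{p^2}$, since $N\mid p+1$. It sends $\zeta_{2^\nu}$, $\zeta_m$ and $\zeta_r$ to $\xi$, $e_m(P,\iota P)$ and $\eta$ respectively. Hence $\Phi(\zeta_n)=\omega$.

The automorphism $\tau_t$ fixes $i$ and $\sqrt2$. For odd $q_l$ it multiplies the Gauss sum modulo $q_l$, and hence $\sqrt{q_l}$, by $\leg t{q_l}$. Since $-1\notin S$, equation~\eqref{eq:t} shows that $\Phi(\sqrt{q_l})\in S$. The same holds if $q_l=2$, because $\Phi(\sqrt2)=\varphi(\sqrt2)$.

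By Lemma~\ref{lem:good}, each $\Phi(\sqrt{q_l})$ has an $(N/2)$-th root in $S$. By Lemma~\ref{lem:kummer}, we may extend $\Phi$ by sending $\beta_l=\sqrt[N]{q_l}$ to this root. As $d_j\mid N$, each $\alpha_j$ is a product of powers of the $\beta_l$. So $\Phi(\alpha_j)$ is a $d_j$-th root of $a_j$ lying in $S$, and therefore equals $\overline\alpha_j$.
\end{proof}

\begin{example}
Let $m$ be odd and let $p\equiv-1\pmod{8m}$ be prime. Take $n=8m$, $a_1=m$ and $d_1=2$, and apply $\Phi$ to~\eqref{eq:gauss}. Since $e_m(tP,\iota(tP))=e_m(P,\iota P)^{t^2}$, we obtain
\[ \sum_{R\in E(\FF_p),\ mR=O}e_m(R,\iota R)=
 \begin{cases}m^{(p+1)/4}&\text{if }m\equiv1\pmod4,\\ \ib\,m^{(p+1)/4}&\text{if }m\equiv3\pmod4.\end{cases} \]
For instance, let $m=5$ and $p=79$. The square roots of $5$ are $\pm20$, and the one in $S$ is $20=39^2$. The point $P=(9,3)$ has order $5$, and~\eqref{eq:weil} gives $w=e_5(P,\iota P)=64+31\ib$. The Gauss sum is $1+2(w+w^{-1})=1+4\cdot64=20$, as predicted. At the primitive fifth root of unity $w^2$ it would be $-20$.
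\end{example}

\subsection{Choice of the prime $p$}

Suppose that $\alpha\neq0$. Its norm $\Nm(\alpha)$ from $\QQ(\alpha)$ to $\QQ$ is then a non-zero integer. Following~\cite{rit}, we call a prime \emph{eligible} if it does not divide $\Nm(\alpha)$.

\begin{lemma}\label{lem:sound}
Let $p$ be good, let $(\xi,P,\eta)$ be admissible, and put $\overline\alpha=f(\omega,\overline\alpha_1,\ldots,\overline\alpha_k)\in\FF_{p^2}$.
\begin{enumerate}
\item If $\alpha=0$, then $\overline\alpha=0$.
\item If $\alpha\neq0$ and $p$ is eligible, then $\overline\alpha\neq0$.
\item If $\alpha\neq0$ and $s\geq3$, then at most $2^{2s^2}$ primes are not eligible.
\end{enumerate}
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:hom} we have $\overline\alpha=\Phi(\alpha)$, which gives (1). The minimal polynomial of $\alpha$ has integer coefficients and constant term $\pm\Nm(\alpha)$. Its reduction modulo $p$ vanishes at $\Phi(\alpha)$, which gives (2).

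For (3), the conjugates of the inputs have absolute value at most $2^s$. There are at most $s$ gates, each with at most $s$ inputs and with weights of absolute value at most $2^s$. If the inputs of a gate are bounded by $B\geq2^s$, then its output is bounded by $\max(B^s,s2^sB)=B^s$. So every conjugate of $\alpha$ is bounded by $2^{s^{s+1}}\leq2^{2^{s^2}}$. The degree of $\alpha$ is at most $nd_1\cdots d_k\leq2^s$. Hence $\log_2|\Nm(\alpha)|\leq2^{s^2+s}\leq2^{2s^2}$.
\end{proof}

Let $\pi_{N,-1}(x)$ denote the number of primes $p\leq x$ with $p\equiv-1\pmod N$. We use the following known estimates.

\begin{proposition}\label{prop:primes}
There are an absolute constant $c>0$ and an absolute integer constant $L\geq4$ such that, for all $N\geq3$ and $x\geq N^L$,
\[ \text{\textup{(i)}}\quad\pi_{N,-1}(x)\geq\frac{cx}{N^{3/2}\log x},
\qquad\qquad
\text{\textup{(ii)}}\quad\pi_{N,-1}(x)\geq\frac{cx}{N\log x}. \]
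\end{proposition}

We list the weaker bound (i) separately because it is the classical quantitative form of Linnik's theorem~\cite[Corollary~18.8]{ik}. Bound (ii) uses the nonexistence of Landau--Siegel zeros; see Appendix~\ref{app:primes}. We set
\begin{equation}\label{eq:X}
 X=N\cdot2^{Ls^2}.
\end{equation}
Since $N\leq2^s$, we have $X\geq N^L$ and $\log X=O(s^2)$.

\begin{lemma}\label{lem:count}
The following hold for all sufficiently large $s$.
\begin{enumerate}
\item If $\alpha\neq0$, then there are good primes $p\leq X$, and at least $19/20$ of them are eligible.
\item A uniformly random positive integer $p\leq X$ with $p\equiv-1\pmod N$ is prime with probability at least $c/\log X$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:primes}(i), there are at least $c\,2^{4s^2-s/2}/\log X$ good primes up to $X$. For large $s$ this exceeds $20\cdot2^{2s^2}$, so (1) follows from Lemma~\ref{lem:sound}(3). There are $X/N$ candidates in (2), so (2) follows from Proposition~\ref{prop:primes}(ii).
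\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By padding the instance we may assume that $s$ is large. We first show that each step of Figure~\ref{fig:main} takes expected polynomial time.

\emph{Step 1.} We sample candidates until one is prime, using the test of~\cite{aks}. By Lemma~\ref{lem:count}(2) this takes $O(s^2)$ trials on average. The $\overline\alpha_j$ are computed by modular inversion and exponentiation.

\emph{Step 2.} We represent $\FF_{p^2}$ as $\FF_p[y]/(y^2+1)$. For uniformly random $b\in\FF_{p^2}^*$, the element $\xi=b^{(p^2-1)/2^\nu}$ has order $2^\nu$ with probability $1/2$, and this can be checked. When it does, $(\xi_8+\xi_8^{-1})^2=2$. Replacing $\xi$ by $\xi^5$ changes the sign of $\xi_8$, so one of $\xi$ and $\xi^5$ satisfies (A1).

\emph{Step 3.} Square roots in $\FF_p$ are computed by raising to the power $(p+1)/4$. So we can sample a uniform point of $E(\FF_p)$ as follows. Choose $x\in\FF_p\cup\{\infty\}$ and a sign for $y$. Reject if there is no such point, or if $x\in\{0,\pm1,\infty\}$ and the sign is negative. Multiplying the point by $(p+1)/m$ gives a uniform element $P$ of the cyclic subgroup of order $m$.

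The events $(m/q)P=O$, for the primes $q\mid m$, are independent and have probability $1/q$. There are at most $s$ of them. So $P$ meets the conditions of Step~3 with probability at least $\prod_{l=2}^{s+1}(1-1/l)=1/(s+1)$. Given that it does, its order differs from $m$ with probability at most $s/(20s)=1/20$.

\emph{Step 4.} Miller's algorithm~\cite{miller} evaluates~\eqref{eq:weil} with $O(\log m)$ field operations. Its intermediate functions for $f_P$ have zeros and poles only in $\langle P\rangle$, and likewise for $f_{\iota P}$. No degenerate evaluation occurs, because $\langle P\rangle\cap\langle\iota P\rangle=\{O\}$: the non-zero points of the second group have $y$-coordinate outside $\FF_p$. Finally, the circuit is evaluated gate by gate in $\FF_{p^2}$.

We cut off each sampling loop after polynomially many trials, and answer `Zero' if this happens. The bounds can be chosen so that a cut-off has total probability at most $1/20$.

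If no cut-off occurs and $P$ has order $m$, then $(\xi,P,1)$ is admissible for the splitting with $r=1$. By Lemma~\ref{lem:sound}, the answer is then correct unless $\alpha\neq0$ and $p$ is not eligible. By Lemma~\ref{lem:count}(1), the total error probability is at most $3/20$. Thus CRIT is in {\BPP}.

For membership in {\coNP}, a certificate for $\alpha\neq0$ consists of a good prime $p\leq X$, the prime factorisation of $m$, and an admissible triple $(\xi,P,1)$ for which $\overline\alpha\neq0$. With the factorisation at hand, the order of $P$ and all the other conditions can be checked in deterministic polynomial time. If $\alpha=0$, there is no certificate, by Lemma~\ref{lem:sound}(1). If $\alpha\neq0$, there is one, by Lemmas~\ref{lem:count}(1) and~\ref{lem:sound}(2). This argument uses only part (i) of Proposition~\ref{prop:primes}.
\end{proof}

\section{The Factored-CRIT algorithm}\label{sec:corp}

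The algorithm above can reject a true identity only if $P$ has the wrong order. In this section we move the unfactored part of $n$ from the curve to the multiplicative group, where a set of generators can be written down.

Replacing $n$ by $3n$ and $x_0$ by $x_0^3$, we assume that $24\mid n$. The list of common primes is easily updated. A good prime now satisfies $p\equiv2\pmod3$, so we may represent $\FF_{p^2}$ as $\ZZ[\zeta_3]/(p)$. We use the following result.

\begin{theorem}[{\cite[Theorem~1.1]{openai-qrh}; see also~\cite{liu}}]\label{th:qrh}
The $L$-function of a finite-order Hecke character of $\QQ(\sqrt{-3})$ has no zero with real part greater than $7/8$.
\end{theorem}

The standard argument for small non-residues, due under GRH to Ankeny~\cite{ankeny} and extended to number fields in~\cite{bach}, turns this into the next lemma. The proof is in Appendix~\ref{app:generators}.

\begin{lemma}\label{lem:generators}
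There is an absolute constant $C$ with the following property. For every prime $p\equiv2\pmod3$, the group $(\ZZ[\zeta_3]/(p))^*$ is generated by the non-zero residues of the elements of $\ZZ[\zeta_3]$ of norm at most $C(\log p)^{16}$.
\end{lemma}

A generating set need not contain a generator. The following construction produces a list that does.

\begin{lemma}\label{lem:list}
Let $g_1,\ldots,g_\ell$ generate a cyclic group $G$ of order $r\leq2^s$. Put $M=\ell s+1$, and suppose that every prime divisor of $r$ exceeds $20Ms$. For $g_0\in G$ define
\begin{equation}\label{eq:list}
 \eta_t=g_0\,g_1^{t}\,g_2^{t^2}\cdots g_\ell^{t^\ell}\qquad(1\leq t\leq M).
\end{equation}
\begin{enumerate}
\item For every $g_0$, at least one $\eta_t$ has order $r$.
\item For uniformly random $g_0$, all the $\eta_t$ have order $r$ with probability at least $19/20$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $g_l=\gamma^{c_l}$ for a generator $\gamma$ of $G$, and let $H(t)=\sum_{l=0}^\ell c_lt^l$. Then $\eta_t$ has order $r$ unless some prime $q\mid r$ divides $H(t)$. There are at most $s$ primes $q\mid r$.

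As $g_1,\ldots,g_\ell$ generate $G$, the polynomial $H$ is non-zero modulo each such $q$. Since $q>M$, it vanishes modulo $q$ for at most $\ell$ of our values of $t$. So at most $\ell s<M$ values are excluded, which proves (1). If $g_0$ is uniform, then so is each $H(t)$ modulo $q$. A union bound over $t$ and $q$ proves (2).
\end{proof}

\begin{figure}[t]
\centering
\begin{tabular}{p{0.11\textwidth}p{0.77\textwidth}}
\hline
\multicolumn{2}{c}{\textbf{Complex Radical Identity Testing with known common primes}}\\
\hline
\textbf{Input:}&An instance of size $s$ with $24\mid n$, and the list of primes dividing $\gcd(n,a_1\cdots a_k)$.\\
\textbf{Output:}&Whether $f(\zeta_n,\sqrt[d_1]{a_1},\ldots,\sqrt[d_k]{a_k})=0$.\\
\textbf{Step 1:}&Obtain $p$, $\overline\alpha_1,\ldots,\overline\alpha_k$ and $\xi$ as in Figure~\ref{fig:main}.\\
\textbf{Step 2:}&List the generators $h_1,\ldots,h_\ell$ of $\FF_{p^2}^*$ given by Lemma~\ref{lem:generators}, and put $M=\ell s+1$.\\
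\textbf{Step 3:}&Write $n=2^\nu mr$ with $r$ odd, where $m$ is the largest odd divisor of $n$ composed of listed primes and primes at most $20Ms$. Find $P\in E(\FF_p)$ of order exactly $m$.\\
\textbf{Step 4:}&Pick $h_0\in\FF_{p^2}^*$ uniformly. Put $g_l=h_l^{(p^2-1)/r}$ for $0\leq l\leq\ell$, and compute $\eta_1,\ldots,\eta_M$ by~\eqref{eq:list}.\\
\textbf{Step 5:}&Answer `Zero' if $f(\omega(\xi,P,\eta_t),\overline\alpha_1,\ldots,\overline\alpha_k)=0$ for some $t$, and `Non-zero' if not.\\
\hline
\end{tabular}
\caption{An algorithm for Factored-CRIT with one-sided error.}\label{fig:corp}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{th:corp}]
The algorithm is shown in Figure~\ref{fig:corp}. We have $\ell=O((\log p)^{16})$, so $M$ is polynomial in $s$, and $m$ is obtained together with its factorisation. We can therefore sample points as in Section~\ref{sec:proof} until one has order exactly $m$. Each trial succeeds with probability at least $1/(s+1)$. As before, we cut off the sampling loops with total probability at most $1/20$, and answer `Zero' in that case. The algorithm then runs in polynomial time.

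By construction $r$ is coprime to $ma_1\cdots a_k$, so $n=2^\nu mr$ is a splitting. All prime divisors of $r$ exceed $20Ms$. The elements $g_1,\ldots,g_\ell$ generate the subgroup of order $r$ in $\FF_{p^2}^*$, and $g_0$ is uniform in that subgroup. So Lemma~\ref{lem:list} applies.

Suppose that $\alpha=0$. If no cut-off occurs, then by Lemma~\ref{lem:list}(1) some triple $(\xi,P,\eta_t)$ is admissible. The corresponding evaluation vanishes by Lemma~\ref{lem:sound}(1). Thus the answer is always `Zero'.

Suppose that $\alpha\neq0$. With probability at least $17/20$, no cut-off occurs, $p$ is eligible, and all $M$ triples are admissible. The answer is then `Non-zero', by Lemma~\ref{lem:sound}(2).
\end{proof}

\section{Discussion}

We have shown that identities among arbitrary complex radicals of rational numbers can be tested in randomised polynomial time, and that false identities have short refutations. CRIT contains ACIT, so a deterministic polynomial-time algorithm for it would derandomise polynomial identity testing and imply circuit lower bounds~\cite{kabanets}. Two other questions remain open.

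\paragraph{\bf One-sided error for all instances.}
Theorem~\ref{th:corp} places all of CRIT in {\coRP} given one call to a factoring oracle. The call could be removed if one could compute generators of $E(\FF_p)$ in deterministic polynomial time, since Lemma~\ref{lem:list} would then apply to points as well. We know no analogue of Lemma~\ref{lem:generators} for elliptic curves, even under GRH. The generating sets constructed in~\cite{kohel} have size about $\sqrt p$.

\paragraph{\bf Algebraic radicands.}
By Lemma~\ref{lem:kummer}, only quadratic Gauss sums matter over $\QQ$. This is exactly what the pairing can control, because replacing $P$ by $tP$ raises $e_m(P,\iota P)$ to the power $t^2$. For radicands in $\QQ(\zeta_3)$ or $\QQ(i)$, cubic or quartic Gauss sums enter as well~\cite{berndt-evans}, and our method does not determine them.

\appendix

\section{Missing proofs from Sections~\ref{sec:overview} and~\ref{sec:main}}

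\subsection{The pairing on the square lattice}\label{app:weil}

\begin{proof}[Proof of Lemma~\ref{lem:complex}]
We may assume that $m>1$. For a suitable real $\varpi>0$, the lattice $\Lambda=\varpi\ZZ[i]$ has invariants $g_2=4$ and $g_3=0$. The map $v\mapsto(\wp(v),\wp'(v)/2)$ then identifies $\CC/\Lambda$ with $E(\CC)$. Since $\wp(iv)=-\wp(v)$ and $\wp'(iv)=i\wp'(v)$, multiplication by $i$ corresponds to $\iota$. Let $P_m$ be the image of $\varpi/m$. It is a real point, and it freely generates $E[m]$ over $\ZZ[i]/(m)$.

Put $w_1=\varpi$ and $w_2=i\varpi$, and let $\kappa_1,\kappa_2$ be the corresponding quasi-periods. The Weierstrass function $\sigma$ is odd and satisfies $\sigma(v+w_l)=-e^{\kappa_l(v+w_l/2)}\sigma(v)$. Legendre's relation reads $\kappa_1w_2-\kappa_2w_1=2\pi i$. For $l=1,2$ define
\[ f_l(v)=e^{\kappa_lv}\left(\frac{\sigma(v-w_l/m)}{\sigma(v)\,\sigma(-w_l/m)}\right)^{m}. \]
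Translation by $w_{l'}$ multiplies $f_l$ by $e^{\kappa_lw_{l'}-\kappa_{l'}w_l}=1$. So $f_l$ is an elliptic function, with divisor $m(w_l/m)-m(0)$ and leading term $v^{-m}$ at $0$. By~\eqref{eq:weil} and the oddness of $\sigma$,
\[ e_m(P_m,\iota P_m)=(-1)^m\frac{f_1(w_2/m)}{f_2(w_1/m)}=e^{(\kappa_1w_2-\kappa_2w_1)/m}=\zeta_m. \]
For $z=a+bi$ we have $zP_m=aP_m+b\,\iota P_m$ and $\iota(zP_m)=-bP_m+a\,\iota P_m$. As $e_m$ is bilinear and alternating, the pairing of these two points is $\zeta_m^{a^2+b^2}$.
\end{proof}

\subsection{Primes in the progression}\label{app:primes}

\begin{proof}[Proof of Proposition~\ref{prop:primes}\textup{(ii)}]
Thorner and Zaman~\cite[Corollary~1.4 and Lemma~4.1]{tz} prove that for $x\geq N^{12}$,
\[ \sum_{\substack{p\leq x\\ p\equiv-1\ (\mathrm{mod}\ N)}}\log p=\frac{\lambda x}{\phi(N)}\Bigl(1+O\bigl(e^{-c_0\log x/\log N}+e^{-c_0(\log x)^{3/5}/(\log\log x)^{1/5}}\bigr)\Bigr). \]
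Here $\phi$ is Euler's function, and $c_0>0$ and the implied constant are absolute. We have $\lambda=1$ unless the $L$-function of a non-trivial real character modulo $N$ has an exceptional real zero $\beta$. In that case $\lambda>\frac18\min\{1,(1-\beta)\log x\}$. If $L$ is large enough and $x\geq N^L$, the factor in brackets is at least $1/2$.

By~\cite{openai-siegel}, there is an absolute $c_1>0$ such that $(1-\beta)\log q\geq c_1$ for every zero $\beta\in(0,1)$ of the $L$-function of a primitive real character of conductor $q\geq3$. One may take $c_1=1/100$~\cite[Theorem~1.1]{guo}. Since the conductor here is at most $N$, it follows that $\lambda$ is bounded below by a positive absolute constant. The claim follows from $\log p\leq\log x$ and $\phi(N)\leq N$.
\end{proof}

\section{Missing proof from Section~\ref{sec:corp}}\label{app:generators}

\begin{proof}[Proof of Lemma~\ref{lem:generators}]
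Put $Y=C(\log p)^{16}$, and suppose that the residues in question generate a proper subgroup. Let $\chi$ be a non-trivial character of $(\ZZ[\zeta_3]/(p))^*$ that is trivial on this subgroup. It is trivial on the units of $\ZZ[\zeta_3]$, which is a principal ideal domain. So it defines a primitive finite-order Hecke character whose conductor is the prime ideal $(p)$, and $L(w,\chi)$ is entire. With $\Lambda$ the von Mangoldt function on ideals, Mellin inversion gives
\begin{equation}\label{eq:mellin}
 \sum_{\Nm\mathfrak a\leq Y}\Lambda(\mathfrak a)\chi(\mathfrak a)\Bigl(1-\frac{\Nm\mathfrak a}Y\Bigr)
 =-\frac1{2\pi i}\int_{\Re w=2}\frac{L'}{L}(w,\chi)\,\frac{Y^w\,dw}{w(w+1)}.
\end{equation}

On the left, $\chi(\mathfrak a)=1$ for every term except those at powers of $(p)$, whose total weight is at most $\log Y$. By the prime ideal theorem for the fixed field $\QQ(\sqrt{-3})$, the left side is therefore at least $Y/4$ once $Y$ exceeds an absolute constant.

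For $15/16\leq\Re w\leq2$, put $\mathcal L=\log(p(|\Im w|+2))$. By~\cite[Proposition~5.7]{ik},
\[ \frac{L'}{L}(w,\chi)=\sum_{|w-\rho|<1}\frac1{w-\rho}+O(\mathcal L), \]
where the sum runs over $O(\mathcal L)$ zeros $\rho$ and the constants are absolute. By Theorem~\ref{th:qrh}, every zero is at distance at least $1/16$ from $w$. Hence $L'/L=O(\mathcal L)$ in this strip. Moving the contour to $\Re w=15/16$ shows that the right side of~\eqref{eq:mellin} is $O(Y^{15/16}\log p)$. Thus $Y^{1/16}=O(\log p)$, which is false if $C$ is large enough.
\end{proof}

\end{document}
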